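# Pure Hadamard states without bounded geometry or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Oulghazi and Wrochna constructed pure Hadamard states of the Klein–Gordon field from an elliptic pseudodifferential operator $b$, on spacetimes of bounded geometry. They showed that every *regular* pure Hadamard state arises in this way. We remove both hypotheses. On every globally hyperbolic spacetime we construct such a state whose Cauchy data are supported in an arbitrarily small neighbourhood of the diagonal. We then describe all pure gauge-invariant quasi-free Hadamard states: they are given by the same formula, up to a properly supported smoothing Bogoliubov automorphism. The automorphism can always be omitted if and only if the Cauchy surface is compact. Finally, every gauge-invariant quasi-free Hadamard state, pure or mixed, is locally given by the formula.

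## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension $1+d\ge2$. Let $\Sigma$ be a smooth spacelike Cauchy surface and $P=-\nabla^a\nabla_a+V$ with $V\in C^\infty(M;\mathbb R)$. Nothing else is assumed.

By [BS] we may write $M=\mathbb R\times\Sigma$ and $g=-N^2dt^2+h_t$, where $\Sigma=\{t=0\}$ and all slices are Cauchy surfaces. Put $\mu_t=N^{-1}d\mathrm{vol}_{h_t}$. Then
$$N^2P=\partial_t^2+r\partial_t+a(t),\qquad r=\partial_t\mu_t/\mu_t .$$
Here $a(t)$ is a real differential operator, symmetric for $\mu_t$, with principal symbol $|\xi|_t^2=N^2h_t^{-1}(\xi,\xi)$. The characteristic set of $P$ is $\mathcal N=\mathcal N^+\cup\mathcal N^-$, where $\mathcal N^\pm=\{\tau=\pm|\xi|_t\ne0\}$. On $\Sigma$, the product $(\cdot|\cdot)$ and adjoints refer to $L^2=L^2(\Sigma,\mu_0)$.

We use the following notation:

- $\rho\phi=(\phi,i^{-1}\partial_t\phi)|_{t=0}$ are the Cauchy data of $\phi$.
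- $Ef$ is the solution of $P\phi=0$ with data $f=(f_0,f_1)$.
- $\mathcal U(t,s)$ is the Cauchy evolution, and $G=G_{\rm ret}-G_{\rm adv}$.
- $\mathcal V=C_c^\infty(\Sigma;\mathbb C^2)$ carries the conserved hermitian form $q=\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

As in [GOW], a **state** always means a gauge-invariant quasi-free state of the complex field. It is given by continuous hermitian forms $\lambda^\pm\ge0$ on $\mathcal V$ with $\lambda^+-\lambda^-=q$. We identify forms with operators and with their kernels. We put
$$c^\pm=\pm q\lambda^\pm,\qquad \eta=\lambda^++\lambda^-,\qquad \Lambda^\pm=(\rho G)^*\lambda^\pm\rho G .$$
The state is **Hadamard** if $\mathrm{WF}'(\Lambda^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm$.

Call a continuous operator $b:C_c^\infty(\Sigma)\to\mathcal D'(\Sigma)$ a **generator** if:

- $b+b^*$ is positive definite;
- the completion $\mathcal X$ of $C_c^\infty$ for $(u|(b+b^*)u)$ embeds in $\mathcal D'$;
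- $b$ extends to a bounded operator from $\mathcal X$ to its antidual $\mathcal X'$.

Then $C_c^\infty$ is dense in $\mathcal X'$, and $b+b^*:\mathcal X\to\mathcal X'$ is unitary. With $b^+=b$ and $b^-=-b^*$, set
$$c_b^\pm=\pm\begin{pmatrix}1\\ b^\pm\end{pmatrix}(b^+-b^-)^{-1}\begin{pmatrix}-b^\mp&1\end{pmatrix}.\tag{1}$$
Equivalently,
$$\lambda_b^\pm(f,f)=\|f_1-b^\mp f_0\|_{\mathcal X'}^2 .\tag{2}$$
This defines a pure state $\omega_b$ (see §2). Formula (1) is the formula in the main theorem of [GOW].

### 1.2 Previous results

Theorem 1.2 of Gérard, Oulghazi and Wrochna [GOW] assumes that, up to a controlled conformal factor, $(M,g,\Sigma,V)$ has bounded geometry near $\Sigma$. It gives a pure Hadamard state of the form (1), with $b$ an elliptic pseudodifferential operator. It also shows that every pure Hadamard state which is *regular* has this form. Regular means that $\lambda^\pm$ belong to the uniform pseudodifferential calculus.

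That theorem extends work of Junker [Ju] for compact $\Sigma$ and of Gérard–Wrochna [GW1] for $\Sigma=\mathbb R^d$. To my knowledge it is still the most general result of its kind; see [Ge] and the recent overview [Sc, §2.3.3].

Without bounded geometry the following is known.

- Pure Hadamard states exist, by the indirect deformation argument of [FNW]. This was recently extended to timelike boundaries in [CS]. In the analytic category they also arise from Calderón projectors [GW2].
- Direct constructions on arbitrary globally hyperbolic spacetimes are given in [GW1, §8] and in [IS, FS]. They do not give purity.
- Sanders [Sa] constructed Hadamard states with no correlations between given separated regions, in topologically trivial four-dimensional spacetimes. In Minkowski space he obtained a finite correlation length. Purity is not asserted.
- Quasi-free Hadamard states are locally quasi-equivalent [Ve]. For compact $\Sigma$ the pure ones are unitarily equivalent (see [KM]).

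### 1.3 New results

We write $B\equiv B'$ if $B-B'$ has a smooth kernel. "Proper" means properly supported.

**Theorem A (existence).** *Let $\Omega$ be any neighbourhood of the diagonal in $\Sigma\times\Sigma$. There is a generator $b_0$, which is a classical elliptic pseudodifferential operator of order one, with the following properties.*

1. *$b_0+b_0^*=A^*A$, where $A$ is a proper classical operator of order $\frac12$ with an exact proper inverse. The operators $b_0$, $(b_0+b_0^*)^{-1}$ and $c^\pm=c^\pm_{b_0}$ are proper, pseudodifferential, and have kernels supported in $\Omega$. Also $\overline{b_0}=b_0^*$.*
2. *$\omega_{b_0}$ is a pure Hadamard state.*
3. *$\mathrm{WF}(Ec^\pm f)\subset\mathcal N^\pm$ for all $f\in\mathcal E'(\Sigma;\mathbb C^2)$. The operators $\mathcal U^\pm(t,s)=\mathcal U(t,0)c^\pm\mathcal U(0,s)$, $t,s\in\mathbb R$, preserve $\mathcal V$, obey the group law, sum to $\mathcal U(t,s)$ and have $q$-orthogonal ranges. With $\pi_jf=f_j$,*
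$$(\Lambda^\pm v)(t)=\pm\int\pi_0\,\mathcal U^\pm(t,s)\,\pi_1^*\,(N^2v)(s)\,ds .\tag{3}$$

The introduction of [GOW] regards the properly supported calculus as insufficient to obtain positivity and the commutation relations. Theorem A shows that it suffices, even for pure states. To my knowledge the support property of a pure Hadamard state is new even in Minkowski space. It has two immediate consequences.

- For any locally finite family of pairwise disjoint closed sets $K_j\subset\Sigma$, some pure Hadamard state is a product state over the corresponding local algebras. Take $\Omega=\Sigma^2\setminus\bigcup_{j\ne l}K_j\times K_l$.
- The associated Feynman inverse $i^{-1}\Lambda^++G_{\rm adv}$ maps test functions to functions of spacelike compact support.

The identity $\overline{b_0}=b_0^*$ gives $\Lambda^-=\overline{\Lambda^+}$, so Theorem A also yields a state of the real field.

Fix $b_0$ and $A$ as constructed in §4, and define two sets.

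- $\mathcal G$ is the group of bijections $U$ of $\mathcal V$ such that $U^*qU=q$ and $U-1$ has a proper smooth kernel. It acts by automorphisms on the field algebra.
- $\mathcal Z$ is the set of Hilbert–Schmidt operators $z$ on $L^2$ such that $z$ and $z^*$ map $L^2$ into $C^\infty$, and $1+z+z^*$ is positive and invertible.

For $z\in\mathcal Z$ put $b_z=b_0+A^*zA$.

**Theorem B (classification).**

1. *Each $b_z$ is a generator, and $b_z\equiv b_0$. The pure Hadamard states are exactly the states*
$$\lambda^\pm=U^*\lambda^\pm_{b_z}U,\qquad U\in\mathcal G,\quad z\in\mathcal Z .$$
2. *A pure Hadamard state is itself of the form $\omega_b$ if and only if the map $(f_0,f_1)\mapsto(f_0,0)$ is bounded for $\eta$. In that case $b$ is unique and $b\equiv b_0$, so $b$ is an elliptic pseudodifferential operator.*
3. *Every pure Hadamard state is of the form $\omega_b$ if and only if $\Sigma$ is compact.*

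Part 2 applies to the regular pure Hadamard states of [GOW]. For these, $\eta$ is bounded on $H^{1/2}\oplus H^{-1/2}$, and hence equivalent to the scalar product of that space because $\eta\ge\pm q$. Part 3 shows that the classification in [GOW] becomes false on every non-compact $\Sigma$ if the word "regular" is simply deleted. Part 1 is the statement that replaces it. The pair $(U,z)$ is not unique.

**Corollary.** *For any two pure Hadamard states $\omega_1,\omega_2$ there is $U\in\mathcal G$ such that $U^*\lambda_1^\pm U$ and $\lambda_2^\pm$ have unitarily equivalent GNS representations.*

This is an analogue, for Hadamard states, of Powers' homogeneity theorem for pure states of UHF algebras [Po].

**Theorem C (local universality).** *Let $\omega$ be any Hadamard state, pure or mixed, and let $K\ne\Sigma$ be a compact subset of $\Sigma$. There is a generator $b$ such that $\omega_b$ and $\omega$ agree on Cauchy data supported in $K$, and such that*
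$$b-b_0\quad\text{and}\quad(b+b^*)^{-1}-(b_0+b_0^*)^{-1}$$
*have smooth compactly supported kernels. In particular $\omega_b$ is pure and Hadamard.*

So if $\Sigma$ is not compact, every Hadamard state is given by (1) on any prescribed relatively compact region of $M$.

## 2. Preliminaries

We write $\Psi^m$ for Hörmander's class $\Psi^m_{1,0}(\Sigma)$, defined by local estimates only. Its classical subclass is $\Psi^m_{\rm cl}$, and $\Psi^\infty=\bigcup_m\Psi^m$. An operator is *real* if its kernel is real. For compact $L$, $\mathcal S_L$ denotes the smooth kernels supported in $L\times L$, and $C_L^\infty$ the smooth functions supported in $L$. HS means Hilbert–Schmidt.

We use standard facts about the Cauchy problem and about $G$, found in [Ge], together with the following three.

**(F1)** If $\omega_0$ is Hadamard, then $\omega$ is Hadamard if and only if $\lambda^+\equiv\lambda_0^+$ [Ra]. Indeed, for two Hadamard states, $\Lambda^+-\Lambda_0^+=\Lambda^--\Lambda_0^-$ has empty wave front set. Moreover, a bisolution is smooth exactly when its Cauchy data are.

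**(F2)** Let $\mathcal K$ be the completion of $\mathcal V$ for $\eta$. Write $q(f,f')=\eta(f,Jf')$, where $J$ is a selfadjoint contraction on $\mathcal K$. The state is pure if and only if $J^2=1$, and then $c^\pm=\frac12(1\pm J)$. This is a restatement of [GOW, Prop. 7.1].

**(F3)** If $z$ and $z^*$ both extend continuously to maps $\mathcal E'\to L^2_{\rm loc}$, then $z$ has a smooth kernel. Indeed, all derivatives $\partial_y^\alpha z(x,y)$ and $\partial_x^\alpha z(x,y)$ are then in $L^2_{\rm loc}$. Elliptic regularity for $\Delta_x^j+\Delta_y^j$ applies for every $j$.

For a generator $b$, expanding (2) gives $\lambda_b^+-\lambda_b^-=q$. The map
$$f\mapsto(f_1-b^-f_0,\ f_1-b^+f_0)$$
is an isomorphism $\mathcal X\oplus\mathcal X'\to\mathcal X'\oplus\mathcal X'$. It carries $\eta$ to the scalar product and $q$ to $\mathrm{diag}(1,-1)$. Hence $\omega_b$ is pure, and $\mathcal K=\mathcal X\oplus\mathcal X'$ with an equivalent norm.

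## 3. Elliptic operators with short-range inverses

Fix a complete Riemannian distance on $\Sigma$. An operator has *range at most $\varepsilon$* if its kernel is supported in $\{\mathrm{dist}(x,y)\le\varepsilon\}$. Such operators are proper, and these bounds add under composition. We say that $B$ is *localized in $L$* if the kernel of $B-1$ is supported in $L\times L$.

**Lemma 3.1.** *Let $B\in\Psi^\infty$ be localized in a compact set $L$ and have a two-sided parametrix in $\Psi^\infty$. Suppose that $B=B^*$, or that $B-1$ has negative order. Then there is $\tilde B\equiv B$ with an exact inverse in $\Psi^\infty$, such that both are localized in $L$. If $B$ is real, $\tilde B$ can be taken real.*

*Proof.* Write $B=1+X$ and let $B''$ be a parametrix. Then $B'=1-X+XB''X$ is a parametrix localized in $L$. So $BB'$ and $B'B$ lie in $1+\mathcal S_L$. Hence $\ker B$ and $\ker B^*$ are finite-dimensional subspaces of $C_L^\infty$.

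These kernels have the same dimension. This is trivial if $B=B^*$. In the other case it is the Fredholm alternative on $L^2$. Let $F\in\mathcal S_L$ be a partial isometry from $\ker B$ onto $\ker B^*$, real if $B$ is real. Put $\tilde B=B+F$.

For $u\in C_c^\infty$ we have $Bu\perp Fu$. So $\tilde B$ is injective on $C_c^\infty$, and likewise $\tilde B^*$ is.

Write $\tilde BB'=1+S$ with $S\in\mathcal S_L$. Fredholm theory gives the orthogonal decomposition
$$C_c^\infty=(1+S)C_c^\infty\oplus Z,\qquad Z=\ker(1+S^*),\quad\dim Z<\infty .$$
The space $\tilde BC_c^\infty$ contains the first summand. If it were not all of $C_c^\infty$, a nonzero element of $Z$ would be orthogonal to it. This contradicts the injectivity of $\tilde B^*$.

So $\tilde B$ is bijective on $C_c^\infty$. Since $\tilde Bu-u\in C_L^\infty$, it is also bijective on the Fréchet space $C_L^\infty$, where its inverse is therefore continuous. Thus $\tilde B^{-1}S\in\mathcal S_L$, and $\tilde B^{-1}=B'-\tilde B^{-1}S$ is as required. ∎

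The next proposition is the main analytic step. We factor an elliptic operator into finitely many layers of operators that act on small disjoint sets, as in the fragmentation of diffeomorphisms. The factors have variable order, a notion going back to [UB].

**Proposition 3.2.** *Let $D\in\Psi^m_{\rm cl}$ be proper and real, with positive principal symbol, and let $\varepsilon>0$. There is a real $A\equiv D$ with an exact inverse $A^{-1}\in\Psi^{-m}_{\rm cl}$, such that both have range at most $\varepsilon$.*

*Proof.* **Layers.** Put $\varepsilon'=\varepsilon/(2d+2)$ and take a sufficiently fine triangulation of $\Sigma$. For $0\le k\le d$, let $O_{kj}$ be the open stars, in the barycentric subdivision, of the barycentres of the $k$-simplices. They form a locally finite cover by relatively compact subsets of charts, of diameter at most $\varepsilon'$. For fixed $k$ they are pairwise disjoint.

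Let $\chi_{kj}\in C_c^\infty(O_{kj})$ be a partition of unity and $\chi_k=\sum_j\chi_{kj}$. Choose real $\zeta_{kj}\in C_c^\infty(O_{kj})$ equal to $1$ near $\operatorname{supp}\chi_{kj}$.

Suppose that, for fixed $k$, operators $B_{kj}$ and their inverses are localized in $\operatorname{supp}\zeta_{kj}$, with orders bounded in $j$. Then
$$1+\sum_j(B_{kj}-1)\qquad\text{has inverse}\qquad1+\sum_j(B_{kj}^{-1}-1),$$
and both have range at most $\varepsilon'$. Call such an operator a *layer*. It suffices to find a product $A$ of $2d+2$ real layers with $A\equiv D$. Its inverse is then a parametrix of $D$, and hence classical.

**The principal symbol.** Let $\sigma>0$ be smooth on $T^*\Sigma$, even in $\xi$, and equal to the principal symbol of $D$ for $|\xi|\ge1$. Let $\nu$ be a bounded real smooth function on $\Sigma$. For every $x$ and $\delta>0$, the function $\sigma^\nu$ belongs to $S^{m\nu(x)+\delta}_{1,0}$ over a small neighbourhood of $x$. This is because derivatives falling on $\nu$ only produce powers of $\log\sigma$.

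Say that a proper operator has *type $\nu$* if, for every $x$ and $\delta>0$, its full symbol over a small enough coordinate neighbourhood of $x$ lies in
$$\sigma^\nu+S_{1,0}^{m\nu(x)-1+\delta}.$$
Apply pseudolocality and the usual symbol calculus on these neighbourhoods. This shows that:

- the notion is independent of coordinates, and quantizing $\sigma^\nu$ gives an operator of type $\nu$;
- adjoints preserve types, and types add under composition;
- an operator of type $0$ lies in $1+\Psi^{-1/2}$.

By an asymptotic Neumann series, an operator of type $\nu$ therefore has a two-sided parametrix of type $-\nu$.

The symmetric part of $1+\zeta_{kj}\mathrm{Op}(\sigma^{\chi_{kj}}-1)\zeta_{kj}$ is real, has type $\chi_{kj}$, and is localized in $\operatorname{supp}\zeta_{kj}$. Lemma 3.1 makes it invertible by a smoothing correction. For each $k$ these operators form a layer $B_k$ of type $\chi_k$. Both $B=B_0\cdots B_d$ and $D$ have type $1$. Hence
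$$B^{-1}D=1+R,\qquad R\in\Psi^{-1/2}\ \text{proper and real}.$$

**The lower-order terms.** Put $Q_{-1}=1$ and $Q_k=1+(\chi_0+\dots+\chi_k)R$. Let $Q_k'\in\Psi^0$ be proper real parametrices. Then
$$Q_k\equiv Q_{k-1}\bigl(1+Q_{k-1}'\chi_kR\bigr)\equiv Q_{k-1}\Bigl(1+\sum_j\zeta_{kj}Q'_{k-1}\chi_{kj}R\,\zeta_{kj}\Bigr).$$
The second step uses pseudolocality; the errors form a locally finite sum of smooth kernels.

Apply Lemma 3.1 to each operator $1+\zeta_{kj}Q'_{k-1}\chi_{kj}R\zeta_{kj}$. This gives real layers $C_k$ with $Q_k\equiv Q_{k-1}C_k$. Since $Q_d=1+R$, we obtain $D\equiv B_0\cdots B_dC_0\cdots C_d$. ∎

## 4. Proof of Theorem A

Multiplying a complete metric on $\Sigma$ by a sufficiently large function, we may assume that $\{\mathrm{dist}\le1\}\subset\Omega$. Fix $\varepsilon\le\frac18$.

### 4.1 The Riccati equation

This step is the symbolic construction of [Ju, GW1, GOW], which is local. There is a smooth family $\tilde b(t)\in\Psi^1_{\rm cl}$, of range at most $1$ and with principal symbol $|\xi|_t$, such that
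$$i\partial_t\tilde b-\tilde b^2+a+ir\tilde b\equiv0.\tag{4}$$
The error is smooth in $(t,x,y)$. Indeed, an error of order $j\le1$ with principal symbol $e$ is removed by adding to $\tilde b$ an operator with principal symbol $e/(2|\xi|_t)$. One then sums asymptotically and cuts off the kernel. The same computation shows that a solution with principal symbol $|\xi|_t$, or with principal symbol $-|\xi|_t$, is unique modulo smooth kernels.

For adjoints with respect to $\mu_t$ one has $(\partial_t\tilde b)^*=\partial_t(\tilde b^*)+r\tilde b^*-\tilde b^*r$. Hence $-\tilde b^*$ solves (4). So does $-\overline{\tilde b}$, and uniqueness gives $\overline{\tilde b}\equiv\tilde b^*$.

With $\tilde b^+=\tilde b$ and $\tilde b^-=-\tilde b^*$, equation (4) says that
$$(\partial_t+i\tilde b^\pm+r)(\partial_t-i\tilde b^\pm)=N^2P+S^\pm(t),\tag{5}$$
where $S^\pm(t)$ has a kernel smooth in $(t,x,y)$.

### 4.2 The generator

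The symbolic square root gives a proper $D=D^*\in\Psi^{1/2}_{\rm cl}$, with positive principal symbol, such that $D^2\equiv\tilde b(0)+\tilde b(0)^*$. It is unique modulo smooth kernels, so we may take it real. Let $A\equiv D$ be given by Proposition 3.2.

Choose a real symmetric $\kappa\in\Psi^{-1}_{\rm cl}$ with
$$\kappa\equiv (A^*)^{-1}\,\frac{\tilde b(0)-\tilde b(0)^*}{2i}\,A^{-1}.$$
Its kernel is locally $O(\mathrm{dist}(x,y)^{-d+1/2})$. Multiply it by a real symmetric cutoff that equals $1$ near the diagonal and is supported close enough to it. Then $\kappa$ has range at most $\varepsilon$, and $\sup_x\int|\kappa(x,y)|\,d\mu_0(y)\le1$. By Schur's test, $\kappa$ is bounded on $L^2$.

Define
$$b_0=A^*\bigl(\tfrac12+i\kappa\bigr)A .$$
Then $b_0\equiv\tilde b(0)$, $\overline{b_0}=b_0^*$ and $b_0+b_0^*=A^*A$. It is a generator, with
$$\mathcal X_0=A^{-1}L^2,\qquad\mathcal X_0'=A^*L^2 .$$
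The operators $b_0$, $(b_0+b_0^*)^{-1}=A^{-1}(A^*)^{-1}$ and $c^\pm$ have range at most $8\varepsilon\le1$. This proves part 1.

By §2 the state is pure. The operators $c^\pm$ are complementary projections on $\mathcal V$ with $q$-orthogonal ranges, which gives the algebraic claims of part 3. Green's and Duhamel's formulas read
$$(\rho G)^*q=iE,\qquad \rho Gv=i^{-1}\int\mathcal U(0,s)\pi_1^*(N^2v)(s)\,ds .$$
They give $\Lambda^\pm=\pm iEc^\pm\rho G$ and (3).

### 4.3 Wave front sets

Put $Y_\pm=\partial_t-i\tilde b^\pm(t)$. Let $f\in\mathcal E'(\Sigma;\mathbb C^2)$, $\phi=Ec^\pm f$ and $w=Y_\pm\phi$. By (1), $c^\pm f=(u,b_0^\pm u)$ for some $u\in\mathcal E'$. So $w(0)=i(b_0^\pm-\tilde b^\pm(0))u$ is smooth. By (5), $(\partial_t+i\tilde b^\pm+r)w$ is smooth.

On a compact time interval, $w(t)$ is supported in a fixed compact set and is continuous in some Sobolev space. After inserting real cutoffs, we may regard the equation for $w$ as posed on a closed manifold. It is a first-order hyperbolic equation, because $\tilde b^\pm$ has real principal symbol. Existence and uniqueness in every Sobolev space [Hö, §23.1] show that $w$ is smooth. Thus $Y_\pm Ec^\pm$ maps $\mathcal E'$ into $C^\infty(M)$. It is continuous by the closed graph theorem.

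Where $\xi\ne0$, the operator $Y_\pm$ is microlocally pseudodifferential, with principal symbol $i(\tau\mp|\xi|_t)$ [Hö, Thm. 18.1.35]. We have $\mathrm{WF}(\phi)\subset\mathcal N$, and $\xi\neq0$ on $\mathcal N$. Hence $\mathrm{WF}(\phi)\subset\mathcal N^\pm$.

Next, $\rho G$ maps $\mathcal E'(M)$ continuously into $\mathcal E'(\Sigma;\mathbb C^2)$. So $Y_\pm\Lambda^\pm$ has a smooth kernel, and also $P\Lambda^\pm=0$. Let $(X,X')\in\mathrm{WF}'(\Lambda^\pm)$. The same argument on $M\times M$ shows that $X$ lies in $\mathcal N^\pm$ or in the zero section. Since $\Lambda^\pm$ is hermitian, the same holds for $X'$.

Therefore $\mathrm{WF}'(\Lambda^+)$ and $\mathrm{WF}'(\Lambda^-)$ are disjoint. As $\Lambda^+-\Lambda^-=iG$, both are contained in $\mathrm{WF}'(G)\subset\mathcal N\times\mathcal N$. This excludes the zero section and proves the Hadamard condition. ∎

### 4.4 Diagonal coordinates

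Define proper, mutually inverse bijections of $\mathcal V$ by
$$T(g_+,g_-)=\bigl(A^{-1}(g_+-g_-),\ b_0A^{-1}g_++b_0^*A^{-1}g_-\bigr),$$
$$T^{-1}f=\bigl((A^*)^{-1}(f_1+b_0^*f_0),\ (A^*)^{-1}(f_1-b_0f_0)\bigr).$$
The map $T$ extends to an isomorphism from $\mathcal H=L^2\otimes\mathbb C^2$ onto $\mathcal X_0\oplus\mathcal X_0'$. Put $\pi^+=\mathrm{diag}(1,0)$, $\pi^-=\mathrm{diag}(0,1)$ and $\hat q=\pi^+-\pi^-$. By (2),
$$T^*\lambda_{b_0}^\pm T=\pi^\pm,\qquad T^*qT=\hat q .$$
By (F1), in these *diagonal coordinates* the Hadamard states are exactly the pairs
$$\lambda^\pm=\pi^\pm+R\ \ge0,\qquad R\text{ a smooth hermitian kernel}.\tag{6}$$
No bound on $R$ at infinity is imposed.

## 5. Which states have a generator

### 5.1 Proof of Theorem B(2)

The condition is necessary, since $\mathcal K=\mathcal X\oplus\mathcal X'$ for $\omega_b$.

Suppose conversely that it holds. Then $\mathcal K$ is the topological direct sum of the closures $\mathcal X$ and $\mathcal Y$ of the two components of $\mathcal V$. The form $q$ vanishes on each summand, and $J$ is invertible. So $(\cdot|\cdot)$ extends to a perfect pairing between $\mathcal X$ and $\mathcal Y$, that is, $\mathcal Y=\mathcal X'$. The inclusion $C_c^\infty\to\mathcal Y$ is continuous with dense range, so $\mathcal X$ embeds in $\mathcal D'$.

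Let $\mathcal K^\pm=\ker(J\mp1)$. For $f\in\mathcal K^+$,
$$\|f\|_\eta^2=2\operatorname{Re}(f_0|f_1)\le C\|f_0\|_{\mathcal X}\|f\|_\eta .$$
So the map $\mathcal K^+\to\mathcal X$, $f\mapsto f_0$, is injective with closed range. Suppose $y\in\mathcal X'$ annihilates this range. Then $(0,y)$ is $q$-orthogonal to $\mathcal K^+$ and so lies in $\mathcal K^-$. It is also $q$-null, so $y=0$.

Thus $\mathcal K^+$ is the graph of a bounded operator $b:\mathcal X\to\mathcal X'$. The form $(u|(b+b^*)u)=\|(u,bu)\|_\eta^2$ is equivalent to $\|u\|_{\mathcal X}^2$, so $b$ is a generator. The $q$-orthogonal complement $\mathcal K^-$ is the graph of $-b^*$. The projections onto these two graphs are given by (1), so $\omega=\omega_b$. The generator is unique, because its graph must be $\mathcal K^+$.

It remains to show that $b\equiv b_0$. For $u\in C_c^\infty$ and $f=(u,b_0^\pm u)$, formula (2) gives
$$\|(b^\pm-b_0^\pm)u\|_{\mathcal X'}^2=\lambda_b^\mp(f,f)=(\lambda_b^\mp-\lambda_{b_0}^\mp)(f,f).\tag{7}$$
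By (F1), the right side is a form in $u$ with smooth kernel. Hence $b^\pm-b_0^\pm$ extend continuously to maps $\mathcal E'\to\mathcal X'$.

The upper left entry of $\eta$ is in $\Psi^1$, so by duality $\mathcal X'\subset H^{-1/2}_{\rm loc}$. Therefore
$$z=(A^*)^{-1}(b-b_0)A^{-1}$$
and its adjoint map $\mathcal E'$ continuously into $L^2_{\rm loc}$. By (F3), $z$ has a smooth kernel, so $b\equiv b_0$. ∎

**Remark 5.1.** Suppose that, in diagonal coordinates, $\eta$ is equivalent to the scalar product of $\mathcal H$. Then the above applies with $\mathcal X=\mathcal X_0$. So $z$ is bounded on $L^2$, and $1+z+z^*=(A^*)^{-1}(b+b^*)A^{-1}$ is positive and invertible. Moreover $z$ and $z^*$ map $\mathcal E'\to L^2$, and hence by duality $L^2\to C^\infty$.

### 5.2 A pure Hadamard state without a generator

Let $\Sigma$ be non-compact. Choose an infinite orthonormal sequence $e_l\in C_c^\infty$ with locally finite supports. Put $v_l=A^*e_l$ and $v=\sum_lv_l\in C^\infty$. Define
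$$C=-\tfrac12\sum_l|v_l)(v_l|-\sum_{l<m}|v_l)(v_m| .$$
Then $C:\mathcal E'\to C_c^\infty$ is continuous, and $C+C^*=-|v)(v|$. The bijection $\Gamma f=(f_0,f_1+Cf_0)$ of $\mathcal V$ therefore satisfies
$$q(\Gamma f,\Gamma f)=q(f,f)-|(v|f_0)|^2 .$$
So we obtain a state by setting
$$\lambda^+(f,f)=\lambda_{b_0}^+(\Gamma f,\Gamma f)+|(v|f_0)|^2,\qquad\lambda^-(f,f)=\lambda_{b_0}^-(\Gamma f,\Gamma f).$$
It is Hadamard by (F1), since $v$ is smooth and $\Gamma-1$ maps $\mathcal E'$ into $C_c^\infty$.

Write $g=T^{-1}\Gamma f$. Then $(v|f_0)=\sum_l(e_l|g_+-g_-)$, and this functional of $g$ is unbounded for the norm of $\mathcal H$. The graph of a densely defined unbounded functional is dense. So the $\eta$-isometry $f\mapsto(g,(v|f_0))$ identifies $\mathcal K$ with $\mathcal H\oplus\mathbb C$, and $J$ with $\hat q\oplus1$. By (F2), the state is pure.

Now take $f$ with $g=(0,-e_1)$. Then $g_+=0$ and $(v|f_0)=1$. So $\lambda^+(f',f)=(f_0'|v)$ for every $f'\in\mathcal V$. This means that
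$$c^+f=(0,v)\neq0 .$$
But every vector in the range of $c_b^+$ has the form $(u,bu)$. So this state is not of the form (1) for any linear operator $b$.

This proves one direction of Theorem B(3). The other is contained in the next section.

## 6. Proof of Theorem B(1)

### 6.1 The listed states are pure and Hadamard

Let $\mathcal W$ be the set of bounded operators $y$ on $L^2$ such that $y$ and $y^*$ map $L^2$ into $C^\infty$. It is a $*$-algebra. It is stable under multiplication by $\kappa$ and contains $\mathcal W\,B(L^2)\,\mathcal W$. Its elements have smooth kernels, by the closed graph theorem, duality and (F3).

Let $z\in\mathcal Z$. Then $b_z$ is a generator with $\mathcal X=\mathcal X_0$, and $b_z\equiv b_0$. Put
$$y=z+z^*,\qquad \gamma=(1+y)^{-1},\qquad m=\tfrac12+i\kappa+z .$$
Then $\gamma=1-y+y\gamma y\in1+\mathcal W$, and
$$\lambda_{b_z}^+=\begin{pmatrix}A^*&0\\0&A^{-1}\end{pmatrix}\begin{pmatrix}m\gamma m^*&m\gamma\\\gamma m^*&\gamma\end{pmatrix}\begin{pmatrix}A&0\\0&(A^*)^{-1}\end{pmatrix}.\tag{8}$$
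The entries of the middle matrix differ from their values at $z=0$ by HS elements of $\mathcal W$. So the pure state $\omega_{b_z}$ is Hadamard by (F1).

An element $U\in\mathcal G$ preserves purity. It changes $\lambda^\pm$ by a smooth kernel, so it also preserves the Hadamard property.

### 6.2 A lemma on indefinite forms

The following successive-approximation argument is in the spirit of Grivaux's lemma on dense subspaces of countable dimension [Gr].

**Lemma 6.1.** *Let $J_0$ be a selfadjoint involution of a Hilbert space, and put $[x,y]=\langle x,J_0y\rangle$. Let $F$ be a dense subspace of countable dimension. There is a bounded invertible $W$ preserving $[\cdot,\cdot]$, with $W-1$ HS, such that $WJ_0W^{-1}$ preserves $F$.*

*Proof.* In this proof, orthogonality and unitarity refer to $[\cdot,\cdot]$. Let $x_1,x_2,\dots$ span $F$. We construct unitaries $W_n$ and increasing finite-dimensional spaces $F_n\subset F$. With $J_n=W_nJ_0W_n^{-1}$, they will satisfy
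$$x_1,\dots,x_n\in F_n,\qquad J_nF_n=F_n,\qquad J_{n+1}=J_n\text{ on }F_n,\qquad\|W_{n+1}-W_n\|_{\rm HS}\le2^{-n}.$$
Start with $W_0=1$ and $F_0=0$.

The form $[\cdot,J_n\cdot]$ is an equivalent scalar product, so $J_n$-invariant subspaces are nondegenerate. Hence the whole space is $F_n\oplus F_n^\perp$. Both summands are $J_n$-invariant, and $F\cap F_n^\perp$ is dense in $F_n^\perp$. Let $x\in F$ be the component of $x_{n+1}$ in $F_n^\perp$. If $J_nx\in\mathbb Cx$, take $F_{n+1}=F_n+\mathbb Cx$ and $W_{n+1}=W_n$.

Otherwise $Y=\mathrm{span}(x,J_nx)$ is a $J_n$-invariant plane. Choose $y\in F\cap F_n^\perp$ close to $J_nx$, and put $Y'=\mathrm{span}(x,y)$. The orthogonal projections $p$ onto $Y$ and $p'$ onto $Y'$ exist, and $p'\to p$ as $y\to J_nx$. Following [Ka, §I.4.6], set
$$S=\bigl(p'p+(1-p')(1-p)\bigr)\bigl(1-(p-p')^2\bigr)^{-1/2},$$
where the last factor is defined by its power series.

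The operator $(p-p')^2$ commutes with $p$ and $p'$. The first factor times its adjoint, in either order, equals $1-(p-p')^2$. So $S$ is unitary and $SY=Y'$. Moreover $S=1$ on $(Y+Y')^\perp\supset F_n$. Hence $S-1$ has rank at most $3$ and tends to $0$ as $y\to J_nx$. For $y$ close enough, take $W_{n+1}=SW_n$ and $F_{n+1}=F_n+Y'$.

Both $W_n$ and their inverses, which are their adjoints for $[\cdot,\cdot]$, converge. The limit $W$ is unitary and $W-1$ is HS. Finally, $WJ_0W^{-1}=J_n$ on $F_n$, and $\bigcup_nF_n=F$. ∎

### 6.3 Every pure Hadamard state is listed

Let $\omega$ be a pure Hadamard state, written in the diagonal coordinates (6). Let $\mathcal K$ and $J$ be as in (F2). The form $[x,y]=\eta(x,Jy)$ extends $\hat q$ to $\mathcal K$. If $f\in\mathcal V$ and $\hat qf=\pm f$, then
$$\|f\|_\eta^2=\|f\|^2+2R(f,f),\qquad\|(J\mp1)f\|_\eta^2=4R(f,f).\tag{9}$$
In particular the two diagonal entries of $R$ are nonnegative forms. Let $n$ be their sum.

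**Step 1: removing a locally finite set of modes.** Suppose first that $\Sigma$ is non-compact. Cut it along null level sets of a proper smooth function. Up to a null set, this gives a locally finite family of disjoint, nonempty, relatively compact open sets $\Sigma_j$, $j\ge1$. Choose an orthonormal basis of each $L^2(\Sigma_j)$ inside $C_c^\infty(\Sigma_j)$.

The kernel $n$ is smooth, so it has finite trace on $L^2(\Sigma_j)$. Remove from the $j$-th basis a finite nonempty set of vectors, so that the remaining ones satisfy $\sum n(e,e)\le2^{-j}$. List all the removed vectors as $(e_l)_{l\ge1}$. Their supports are locally finite.

If $\Sigma$ is compact, take one smooth orthonormal basis and remove nothing. In both cases the sum of $n(e,e)$ over all remaining basis vectors is a finite number $C_0$.

Put $F=\mathrm{span}(e_l)\otimes\mathbb C^2$. Let $\mathcal H_1$ be its orthogonal complement in $\mathcal H$, and $\mathcal V_1=\mathcal V\cap\mathcal H_1$. By local finiteness, $\mathcal V=\mathcal V_1\oplus F$. This sum is also $\hat q$-orthogonal.

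Let $u\in C_c^\infty$ be orthogonal to every $e_l$. Its expansion in the remaining basis vectors converges in $L^2$, with supports in a fixed compact set. Cauchy–Schwarz then gives $n(u,u)\le C_0\|u\|^2$. By (9), the inclusion $\mathcal V_1\to\mathcal K$ extends to a bounded operator $I:\mathcal H_1\to\mathcal K$, and
$$I^*JI=\hat q,\qquad JI-I\hat q\ \text{ is HS}.\tag{10}$$

**Step 2: the complement.** By (10), $p=I\hat qI^*J$ is the $[\cdot,\cdot]$-orthogonal projection onto $I\mathcal H_1$, and $Jp-pJ$ is HS. Put $\mathcal K_2=\ker p$. We have $F\subset\mathcal K_2$ and $(1-p)\mathcal V=F$. So $F$ is dense in $\mathcal K_2$.

If $\Sigma$ is compact, then $\mathcal K_2=0$. In that case set $U=1$ and $\hat U=I$, and go to Step 4.

Let $\Delta=(1-p)J|_{\mathcal K_2}$. For $x,y\in\mathcal K_2$ we have $[x,\Delta y]=\eta(x,y)$. So $\Delta$ is a right inverse of the selfadjoint operator that represents $[\cdot,\cdot]$ on $(\mathcal K_2,\eta)$. Hence it is the inverse of that operator, and is itself selfadjoint and invertible.

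Since $Jp-pJ$ is HS, so are $\Delta-J|_{\mathcal K_2}$ and $\Delta^2-1$. Put $J_0=\operatorname{sgn}\Delta$. Then
$$\Delta-J_0=J_0(1+|\Delta|)^{-1}(\Delta^2-1)$$
is HS. The form $[\cdot,J_0\cdot]=\eta(\cdot,|\Delta|^{-1}\cdot)$ is an equivalent scalar product on $\mathcal K_2$, and $J_0$ is a selfadjoint involution for it.

Apply Lemma 6.1 with this scalar product. It gives an involution $J'=WJ_0W^{-1}$ of $\mathcal K_2$ such that:

- $J'F=F$;
- $[\cdot,J'\cdot]$ is an equivalent scalar product on $\mathcal K_2$;
- $J'-J|_{\mathcal K_2}$ is HS.

**Step 3: the automorphism.** Split $F=F^+\oplus F^-$ into eigenspaces of $J'$. They are $[\cdot,\cdot]$-orthogonal, and $\pm[\cdot,\cdot]$ is positive definite on $F^\pm$. Both are infinite-dimensional, because $F$ contains infinite-dimensional positive definite and negative definite subspaces.

Gram–Schmidt gives *algebraic* bases $(f_l^\pm)_{l\ge1}$ of $F^\pm$ with $[f_l^\pm,f_m^\pm]=\pm\delta_{lm}$. Together they form an orthonormal basis of $\mathcal K_2$ for $[\cdot,J'\cdot]$. Put $e_l^+=(e_l,0)$ and $e_l^-=(0,e_l)$, and define
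$$U=1\text{ on }\mathcal V_1,\qquad Ue_l^\pm=f_l^\pm .$$
This is a bijection of $\mathcal V$ that preserves $\hat q$.

In the basis $(e_l^\pm)$, the matrices of $U|_F$ and of its inverse have finitely many nonzero entries in each column. Since $U^{-1}=\hat qU^*\hat q$, the same holds for each row. The supports of the $e_l$ are compact and locally finite. Therefore $U-1$ has a proper smooth kernel, and $TUT^{-1}\in\mathcal G$.

The map $U$ extends to an isomorphism $\hat U:\mathcal H\to\mathcal K$. It equals $I$ on $\mathcal H_1$, and on the closure of $F$ it satisfies $J'\hat U=\hat U\hat q$. By (10) and Step 2,
$$J\hat U-\hat U\hat q\quad\text{is HS}.\tag{11}$$

**Step 4: conclusion.** The state $\omega'$ with covariances $U^*\lambda^\pm U$ is pure and Hadamard. Its norm $\|\hat Uf\|_\eta$ is equivalent to the norm of $\mathcal H$. By Remark 5.1, $\omega'=\omega_b$ with $b=b_0+A^*zA$. Here $z$ satisfies all the conditions defining $\mathcal Z$, except possibly the HS condition.

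To check that condition, apply (7) with $u=A^{-1}h$, $h\in C_c^\infty$. Then $(u,b_0u)=T(h,0)$, and
$$\|A^*zh\|_{\mathcal X'}^2=\tfrac14\|(J-1)\hat U(h,0)\|_\eta^2=\tfrac14\|(J\hat U-\hat U\hat q)(h,0)\|_\eta^2 .$$
The left side is comparable to $\|zh\|^2$. By (11), $z$ is HS.

So $z\in\mathcal Z$, and $\omega$ is obtained from $\omega_{b_z}$ by the element $TU^{-1}T^{-1}$ of $\mathcal G$. This proves Theorem B(1). For compact $\Sigma$ we had $U=1$, which completes the proof of Theorem B(3). ∎

*Proof of the Corollary.* Shale's theorem [Sh] states that two pure quasi-free states are unitarily equivalent if their norms are equivalent and their operators $J$ differ by an HS operator. By (8), this holds for $\omega_{b_z}$ and $\omega_{b_0}$. Write $\lambda_j^\pm=U_j^*\lambda^\pm_{b_{z_j}}U_j$ for $j=1,2$, and take $U=U_1^{-1}U_2$. ∎

## 7. Proof of Theorem C

We purify by doubling, as in [AW, HW], and place the second copy in a part of $\Sigma$ away from $K$. The following lemma ensures that this preserves the Hadamard condition.

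**Lemma 7.1.** *Let $S=S^*\in\mathcal S_L$. Let $\varphi$ be a Borel function with $|\varphi(x)|\le C|x|^{1/2}$ on the spectrum of $S$. Then $\varphi(S)\in\mathcal S_L$.*

*Proof.* Embed a neighbourhood of $L$ in a closed manifold. Let $H\ge1$ be a selfadjoint elliptic operator of order one there. For every $j$ we have $S^2\le C_jH^{-8j}$. Since $x^{1/4}$ is operator monotone, $|S|^{1/2}\le C_j^{1/4}H^{-2j}$. Hence
$$|(u|\varphi(S)v)|\le C\,\bigl\||S|^{1/4}u\bigr\|\,\bigl\||S|^{1/4}v\bigr\|\le C_j'\,\|H^{-j}u\|\,\|H^{-j}v\| .$$
So $\varphi(S)$ has a smooth kernel. It is supported in $L\times L$ because $\varphi(0)=0$. ∎

There is a compact set $K_1\ne\Sigma$ that contains the support of $T^{-1}f$ whenever $f$ is supported in $K$. For non-compact $\Sigma$ this holds because $T^{-1}$ is proper. For compact $\Sigma$, repeat §4 with a smaller $\varepsilon$. This changes $b_0$ and $(b_0+b_0^*)^{-1}$ only by smooth kernels, so the statement of the theorem is unaffected.

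We work in diagonal coordinates, where $\omega$ has the form (6).

**Cutting off.** Choose $\chi\in C_c^\infty(\Sigma;[0,1])$ equal to $1$ on $K_1$, with $L=\operatorname{supp}\chi\ne\Sigma$. Put $\theta=1+2\chi R\chi$. Then
$$\theta\pm\hat q=2\chi(\pi^\pm+R)\chi+2(1-\chi^2)\pi^\pm\ge0 .$$
It follows that $\|f\|^2=(\hat qf|\hat qf)\le\|\theta\|^{1/2}\|f\|\,(f|\theta f)^{1/2}$. So $\theta$ is positive and invertible. Define
$$Y=\theta^{-1/2}\hat q\,\theta^{-1/2},\qquad Q=(1-Y^2)^{1/2},\qquad X=\theta^{1/2}Q\,\theta^{1/2}.$$
The operator $Y$ is an invertible selfadjoint contraction, so $0\le Q\le1$. By Lemma 7.1, $\theta^{\pm1/2}\in1+\mathcal S_L$. Hence $1-Y^2\in\mathcal S_L$, and the lemma gives $Q,X\in\mathcal S_L$.

**Doubling.** Let $\mathcal H_L\subset\mathcal H$ be the subspace of data supported in $L$. On $\mathcal H_L\oplus\mathcal H_L$ put
$$\Theta=\begin{pmatrix}\theta&X\\X&\theta\end{pmatrix}=\theta^{1/2}\begin{pmatrix}1&Q\\Q&1\end{pmatrix}\theta^{1/2}\ge0,\qquad\tilde q=\hat q\oplus(-\hat q).$$
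We have $\theta^{1/2}\hat q\theta^{1/2}=Y^{-1}$, which commutes with $Q$. Also $Y^{-1}(1-Q^2)=Y$ and $\theta^{1/2}Y\theta^{1/2}=\hat q$. These identities give $\Theta\tilde q\,\Theta=\tilde q$.

**Placing the second copy.** Choose finitely many real functions $\zeta_j$, smooth and compactly supported in coordinate balls, with $\sum\zeta_j^2=1$ on $L$. Map these balls diffeomorphically onto disjoint balls in $\Sigma\setminus L$. Let $w_j$ be the induced unitary maps of $L^2$ spaces, and set
$$w=\sum_jw_j\zeta_j\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $w$ is isometric on $\mathcal H_L$ and has range orthogonal to $\mathcal H_L$. It anticommutes with $\hat q$ and maps $C^\infty$ continuously into $C_c^\infty$. Put
$$\theta'=\theta+w(\theta-1)w^*+wX+Xw^* .$$
Then $\theta'-1$ has a smooth compactly supported kernel.

On $\mathcal H_L\oplus w\mathcal H_L$, the operators $\theta'$ and $\hat q$ are $\Theta$ and $\tilde q$. On the orthogonal complement, $\theta'=1$. Hence
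$$\theta'\ge0,\qquad\theta'\hat q\,\theta'=\hat q .$$
So $\theta'$ is invertible, and $\theta'^{-1/2}\hat q\,\theta'^{-1/2}$ is a selfadjoint involution. Thus $\theta'\ge\pm\hat q$, and $\frac12(\theta'\pm\hat q)$ are the covariances of a state $\omega'$.

This state is pure by (F2) and Hadamard by (6). For $f$ supported in $K_1$ we have $(f|\theta'f)=(f|(1+2R)f)$. So, in the original coordinates, $\omega'$ agrees with $\omega$ on data supported in $K$.

**The generator.** By Remark 5.1, $\omega'=\omega_b$ with $\mathcal X=\mathcal X_0$. Put $\beta=(b+b^*)^{-1}$ and $\beta_0=(A^*A)^{-1}$. The operators $\beta-\beta_0$ and $b\beta-b_0\beta_0$ are entries of $\lambda_b^+-\lambda_{b_0}^+$. So they have smooth compactly supported kernels.

The operator $A\beta A^*$ is positive and invertible on $L^2$, and it lies in $1+\mathcal S_{L'}$ for some compact $L'$. By Lemma 7.1, so does its inverse. Therefore $\beta^{-1}-\beta_0^{-1}$ has a smooth compactly supported kernel. Since $b=(b\beta)\beta^{-1}$, so does $b-b_0$. ∎
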